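\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\def\R{\mathbb{R}}
\def\T{\mathcal{T}}
\def\U{\mathcal{U}}
\def\Rf{\mathcal{R}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title{Strong Unique Continuation at the Boundary with Critical Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the strong unique continuation theorem of Jerison--Kenig holds at every boundary point of a $C^{1,\alpha}$ domain in $\R^n$, $n\geq3$. A nonzero solution of $\Delta u=Vu$ with $V\in L^{n/2}$ and zero Dirichlet data satisfies a doubling inequality at each such point, and so vanishes to finite order. We also extend to $L^{n/2}$ potentials Tolsa's theorem on unique continuation from sets of positive measure in the boundary of a $C^1$ domain. The exponent $n/2$ is optimal in both results. The main tool is an endpoint $L^p$ Carleman estimate on Lipschitz domains, whose constant stays bounded as the pole of the weight approaches a sufficiently flat boundary.
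\end{abstract}

\maketitle

\section{Introduction}

Jerison--Kenig \cite{JK} proved that a nonzero solution of $\Delta u=Vu$ with $V\in L^{n/2}$ cannot vanish to infinite order at an interior point. The same question at the boundary, for solutions with zero Dirichlet data, was studied by Lin \cite{Lin}, Adolfsson--Escauriaza--Kenig \cite{AEK}, Adolfsson--Escauriaza \cite{AE} and Kukavica--Nystr\"om \cite{KN}. Their results cover convex and $C^{1,\mathrm{Dini}}$ domains and rest on the frequency function.

The frequency function is an $L^2$ tool and does not reach the critical class $L^{n/2}$. If the boundary is smooth, one can instead flatten it, reflect the solution, and use the interior theorem of Koch--Tataru \cite{KT1} for Lipschitz coefficients. Flattening a $C^{1,\alpha}$ boundary gives coefficients which are only H\"older continuous, and for those unique continuation is false in general. In this article we obtain the critical exponent by proving the Jerison--Kenig inequality directly on the rough domain.

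Let $\Omega\subset\R^n$, $n\geq3$, be a connected open set. Let $B$ be a ball centered at $0$ such that
\[
\Omega\cap B=\{x\in B\mid x_n>\psi(x')\},
\]
where $\psi$ is Lipschitz and $\psi(0)=0$. Put $\Gamma=\partial\Omega\cap B$. We consider weak solutions of
\begin{equation}\label{eq}
\Delta u=Vu\ \text{ in }\Omega,\qquad u\in H^1(\Omega),\qquad u|_\Gamma=0,\qquad V\in L^{n/2}(\Omega).
\end{equation}
Both $u$ and $V$ may be complex, so \eqref{eq} covers the inequality $|\Delta u|\leq|V||u|$. We extend them by zero outside $\Omega$.

\begin{theorem}\label{main}
Suppose that $|\nabla\psi(x')|\leq\omega(|x'|)$ almost everywhere, where $\omega$ is nondecreasing and
\begin{equation}\label{dini}
\int_0^1\omega(r)^{1/3}\,\frac{dr}{r}<\infty .
\end{equation}
If $u\not\equiv0$ solves \eqref{eq}, then there are $C,r_0>0$ such that
\[
\int_{B(0,2r)}|u|^2\leq C\int_{B(0,r)}|u|^2,\qquad 0<r<r_0 .
\]
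\end{theorem}

After a rigid motion, every boundary point of a $C^{1,\alpha}$ domain satisfies the hypothesis with $\omega(r)=Cr^\alpha$. Therefore:

\begin{cor}
Let $\Gamma$ be of class $C^{1,\alpha}$ for some $\alpha>0$ and let $u$ solve \eqref{eq}. If there is a point $x\in\Gamma$ with $\int_{B(x,r)}|u|^2=O(r^k)$ for every $k$, then $u\equiv0$.
\end{cor}

The exponent cannot be lowered, even in a half ball. The function $u=x_n\exp(-\log^2|x|)$ vanishes to infinite order at $0$, and $\Delta u/u=O(|x|^{-2}\log^2|x|)$ is in $L^q$ near $0$ for all $q<n/2$. For earlier results with potentials on Dini domains see Tao \cite{Tao}, Banerjee--Garofalo \cite{BG}, and the recent work of Wang--Zhu \cite{WZ}, whose boundary estimates take $V\in L^q$ with $q>n$. We do not know whether Theorem \ref{main} holds with \eqref{dini} replaced by the usual Dini condition, or at every point of a convex boundary.

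Our second result needs no modulus of continuity for the normal. A conjecture going back to \cite{Lin} says that a nonzero harmonic function vanishing on $\Gamma$ has $\partial_\nu u\neq0$ almost everywhere on $\Gamma$. Tolsa \cite{Tol} proved this for $C^1$ domains and Lipschitz domains with small constant. Gallegos \cite{Gal} extended it to divergence form operators with Lipschitz coefficients, and Cai \cite{Cai} to quasiconvex domains. We say that $\psi$ is \emph{$\eta$-convex} if
\begin{equation}\label{etaconvex}
\psi(sx'+(1-s)y')\leq s\psi(x')+(1-s)\psi(y')+\eta\,s(1-s)|x'-y'|,\qquad 0\leq s\leq1 .
\end{equation}
A function with Lipschitz constant $\eta$ is $2\eta$-convex, and adding a convex function preserves \eqref{etaconvex}.

\begin{theorem}\label{second}
For each $K>0$ there is $\eta=\eta(n,K)>0$ with the following property. If $\psi$ is $K$-Lipschitz and $\eta$-convex, and $u\not\equiv0$ solves \eqref{eq}, then $\partial_\nu u\neq0$ almost everywhere on $\Gamma$.
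\end{theorem}

Here $\partial_\nu u$ is the weak normal derivative, which belongs to $L^1_{\rm loc}(\Gamma)$ by Lemma \ref{normal}. The theorem is local, so it applies to all $C^1$ domains and to Lipschitz domains with small constant. The exponent $n/2$ is again optimal, because of the compactly supported solutions in \cite{KT2}.

Both theorems come from one inequality. We set
\[
p=\frac{2n}{n-2},\qquad p'=\frac{2n}{n+2},\qquad \T=\Big\{\frac{n-1}2+k\ \Big|\ k=0,1,2,\dots\Big\}.
\]
Given a pole $a\in\R^n$ we write $\rho=|x-a|$, and we consider the estimate
\begin{equation}\label{carleman}
\|\rho^{-\tau}u\|_{L^p(U)}\leq C_*\|\rho^{-\tau}\Delta u\|_{L^{p'}(U)}
\end{equation}
for $u\in H^1_0(U)$ which vanish near $a$ and have $\Delta u\in L^{p'}(U)$.

\begin{prop}\label{key}
There are $C,c>0$, depending only on $n$, such that the following hold for $\tau\in\T$ and $L\geq1$.
\begin{enumerate}
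\item[(a)] Let $U\subset B(a,R)$ be open and star-shaped with respect to every point of $B(a,R/L)$. Then \eqref{carleman} holds with $C_*=CL^2$.
\end{enumerate}
Next let $U=\{x_n>\psi(x')\}$, where $\psi$ is $\eta$-Lipschitz on $\R^{n-1}$ and $\psi(0)=0$, and let $u$ have compact support.
\begin{enumerate}
\item[(b)] If $a=de_n$ with $d>0$, $\supp u\subset B(a,Ld)$ and $\eta\leq1/(8L)$, then \eqref{carleman} holds with $C_*=C(1+\eta L^3)$.
\item[(c)] If $a=0$ and $\eta\tau^2\leq c$, then \eqref{carleman} holds with $C_*=C$.
\end{enumerate}
\end{prop}

Estimates in this pair of spaces with a Dirichlet condition go back to Chung--Tzou \cite{CT}, who treat smooth boundaries transversal to the gradient of the weight. Dehman--Ervedoza--Thabouti \cite{DET} and Le Balc'h--Thabouti \cite{LT} prove $L^p$ Carleman estimates with strictly pseudoconvex weights. They deduce propagation of smallness up to the boundary for $V\in L^q$, $q>n/2$, on $C^3$ and $C^{1,1}$ domains respectively.

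Theorem \ref{main} requires the uniformity in (b). To study a boundary point we move the pole slightly into the domain, as in \cite{KN}, and the relative size $1/L$ of this shift has to be summable over dyadic scales. A constant growing with $L$ would have to be compensated by a rate of decay for $\|V\|_{L^{n/2}(B(0,r))}$, and no such rate is available. With (b) we show that the doubling index at scale $2^{-j}$ is $O(j\log j)$. The boundary flattens so much faster than this that (c) applies at some scale, and then a single value of $\tau$ controls all smaller scales.

Section \ref{cyl} contains estimates without boundary. In Section \ref{star} we prove part (a) of Proposition \ref{key} from a Rellich inequality, and in Section \ref{flat} we prove (b) and (c) by reflection. Section \ref{three} turns these into three ball inequalities. The two theorems are proved in Sections \ref{pf1} and \ref{pf2}. Until Section \ref{pf1}, constants $C,c$ depend only on $n$.

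\section{Elementary Estimates on the Cylinder}\label{cyl}

\subsection{Logarithmic Coordinates}
Write $x=a+e^t\theta$ with $(t,\theta)\in M=\R\times S^{n-1}$. We give $M$ the product metric and denote its gradient and divergence by $D$ and $\dv_M$. The operator $A=(-\Delta_{S^{n-1}}+(n-2)^2/4)^{1/2}$ has eigenvalues $k+(n-2)/2$, $k\geq0$. These are at distance at least $1/2$ from $\T$. Put
\[
P_\tau=(\partial_t+\tau)^2-A^2,\qquad e(v)=|Dv|+\tau|v| .
\]
Suppose that $\Delta u=F+\dv Y$. Split $Y$ into its radial and spherical components and set
\begin{equation}\label{dictionary}
v=\rho^{\frac{n-2}2-\tau}u,\qquad f=\rho^{\frac{n+2}2-\tau}F,\qquad h'=\rho^{\frac n2-\tau}Y,\qquad h_0=\Big(1+\frac{n-2}{2\tau}\Big)h'_t ,
\end{equation}
where $h'_t$ is the radial component of $h'$. In polar coordinates the equation becomes
\begin{equation}\label{cyleq}
P_\tau v=f+\tau h_0+\dv_Mh' .
\end{equation}
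We write $h=(h_0,h')$. Since $dx=\rho^n\,dt\,d\theta$, we have
\[
\|v\|_{p}=\|\rho^{-\tau}u\|_p,\quad \|f\|_{p'}=\|\rho^{-\tau}F\|_{p'},\quad \|h\|_2\leq C\|\rho^{-\tau}Y\|_2 .
\]
Here the left sides are norms on $M$ and the right sides are norms on $\R^n$. Also $\rho^{n/2-\tau}|\nabla u|\leq Ce(v)$.

\subsection{Sources in Thin Layers}
We use Sogge's theorem \cite{Sog} that a spherical harmonic $\varphi$ of degree $k$ on $S^{n-1}$ satisfies
\begin{equation}\label{sogge}
\|\varphi\|_{L^p}\leq C(1+k)^{\frac12-\frac1n}\|\varphi\|_{L^2}.
\end{equation}
For $h=0$ the next lemma is the inequality of \cite{JK}. Its derivation from \eqref{sogge} is due to Jerison \cite{Jer}, and we arrange it dyadically as in \cite{Hab}. We need in addition sources $h$ concentrated near a hypersurface. These are measured by
\[
\|h\|_{2,1}^2=\int_{S^{n-1}}\Big(\int_\R|h|\,dt\Big)^2d\theta .
\]

\begin{lemma}\label{free}
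Let $\tau\in\T$ and let $v\in H^1(M)$ solve \eqref{cyleq} on $M$, with $f\in L^{p'}$ and $h\in L^2$. Then
\begin{gather}
\|v\|_p\leq C\big(\|f\|_{p'}+\|h\|_2+\tau^{1/2}\|h\|_{2,1}\big),\label{free1}\\
\|v\|_p\leq C\big(\|f\|_{p'}+\tau\|h\|_2\big),\qquad \|e(v)\|_2\leq C\tau\big(\|f\|_{p'}+\|h\|_2\big).\label{free2}
\end{gather}
\end{lemma}

\begin{proof}
Take the Fourier transform in $t$, with dual variable $\xi$, and expand in eigenfunctions of $A$, with eigenvalue $\lambda$. Then $P_\tau$ is multiplication by $(i\xi+\tau-\lambda)(i\xi+\tau+\lambda)$. The modulus of this symbol is at least $\ell w/2$, where
\[
\ell=|\xi|+|\lambda-\tau|\geq\tfrac12,\qquad w=\tau+|\xi|+\lambda\leq2\tau+\ell .
\]
So $P_\tau:H^1(M)\to H^{-1}(M)$ has an inverse $G$. Let $W$ be the multiplier with symbol $w$ and put $g=\tau h_0+\dv_Mh'$. The norms $\|Wv\|_2$ and $\|e(v)\|_2$ are comparable. By the Sobolev inequality and duality,
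\begin{equation}\label{sob}
\|v\|_p\leq C\|Wv\|_2,\qquad\|W^{-1}f\|_2\leq C\|f\|_{p'},\qquad\|W^{-1}g\|_2\leq C\|h\|_2 .
\end{equation}

For $\mu=1,2,4,\dots$ with $\mu\leq\tau$, let $\Pi_\mu$ be the projection onto $\{\mu/2\leq\ell<\mu\}$. Let $\Pi_\infty=I-\sum_\mu\Pi_\mu$. On the range of $\Pi_\infty$ we have $\ell\geq\tau/2$, so $\ell w\geq cw^2$. Thus \eqref{sob} gives
\[
\|\Pi_\infty v\|_p\leq C(\|f\|_{p'}+\|h\|_2).
\]

The projection $\Pi_\mu$ involves at most $2\mu+1$ eigenvalues, all at most $2\tau$, and frequencies $|\xi|<\mu$. We apply \eqref{sogge} and Cauchy--Schwarz in $\theta$, and then Bernstein's inequality in $t$. This yields
\[
\|\Pi_\mu\|_{L^2\to L^p}=\|\Pi_\mu\|_{L^{p'}\to L^2}\leq C\tau^{\frac12-\frac1n}\mu^{\frac12+\frac1n}.
\]
Moreover $\|\Pi_\mu G\|_{L^2\to L^2}\leq C(\tau\mu)^{-1}$. Finally $\|\hat h(\xi,\cdot)\|_{L^2(S^{n-1})}\leq\|h\|_{2,1}$ for almost every $\xi$, and hence $\|\Pi_\mu g\|_2\leq C\tau\mu^{1/2}\|h\|_{2,1}$. Together these give
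\[
\|\Pi_\mu Gf\|_p\leq C(\mu/\tau)^{2/n}\|f\|_{p'},\qquad
\|\Pi_\mu Gg\|_p\leq C(\mu/\tau)^{1/n}\tau^{1/2}\|h\|_{2,1}.
\]
Summing over $\mu$ proves \eqref{free1}.

For all $(\xi,\lambda)$ we have $\ell w\geq cw^2/\tau$, so $\|WGW\|_{L^2\to L^2}\leq C\tau$. With \eqref{sob} this gives the second estimate in \eqref{free2}, and also $\|Gg\|_p\leq C\tau\|h\|_2$. The first estimate follows because $\|Gf\|_p\leq C\|f\|_{p'}$ by \eqref{free1}.
\end{proof}

\section{Star-Shaped Domains}\label{star}

Let $U$ be as in Proposition \ref{key}(a), and let $\gamma(y)=\inf\{s>0\mid a+y/s\in U\}$ be its gauge. Convex combinations of a point of $U$ and a point of $B(a,R/L)$ lie in $U$. Therefore $\gamma(y+y_1)\leq\gamma(y)+L|y_1|/R$. Since $\gamma\geq1/R$ on the unit sphere, $b=-\log\gamma$ is $L$-Lipschitz there. In logarithmic coordinates $U\setminus\{a\}$ is
\[
\U=\{(t,\theta)\mid t<b(\theta)\}.
\]
On $\U$ we define the depth $z$ and a weight $\kappa$ by
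\begin{equation}\label{kappa}
z=b(\theta)-t,\qquad\kappa=(1+\tau z/L^2)^{-1}.
\end{equation}
Note that $|Dz|\leq2L$ and $|D\kappa|\leq2\tau\kappa$.

\subsection{A Rellich Inequality}
On $\U$ the boundary term in the $L^2$ Carleman estimate has a favorable sign, as in \cite{BU}. We exploit this through translations in $t$, so no boundary traces are needed.

\begin{lemma}\label{rellich}
Let $\tau\in\T$ and let $v\in H^1_0(\U)$ solve $P_\tau v=f$ in $\U$, with $f\in L^{p'}(\U)$. Then
\[
\|\partial_tv\|_2\leq C\|f\|_{p'},\qquad\|\kappa\,e(v)\|_2\leq CL^2\|f\|_{p'} .
\]
\end{lemma}

\begin{proof}
We first reduce to a source in $L^2$. Let $v_1\in H^1_0(\U)$ solve the coercive problem $(\partial_t^2-A^2-\tau^2)v_1=f$ in $\U$. By the Sobolev inequality, $\|e(v_1)\|_2\leq C\|f\|_{p'}$. The difference $w=v-v_1$ satisfies
\[
P_\tau w=g:=-2\tau\partial_tv_1-2\tau^2v_1,\qquad\|g\|_2\leq C\tau\|f\|_{p'} .
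\]
Consider the Hermitian form
\[
q(w,\varphi)=\int_M Dw\cdot D\bar\varphi+\Big(\frac{(n-2)^2}4-\tau^2\Big)w\bar\varphi .
\]
The equation says that $-q(w,\varphi)+2\tau(\partial_tw,\varphi)=(g,\varphi)$ for all $\varphi\in H^1_0(\U)$.

Extend $w$ by zero and put $w_s(t,\theta)=w(t+s,\theta)$. For $s>0$ we have $w_s\in H^1_0(\U)$, so we may take $\varphi=w_s-w$. Since $q(w_s,w_s)=q(w,w)$,
\[
\re q(w,\varphi)=-\tfrac12q(\varphi,\varphi)\leq\tfrac12\tau^2\|\varphi\|_2^2 .
\]
It follows that $2\tau\re(\partial_tw,\varphi)\leq\re(g,\varphi)+\frac12\tau^2\|\varphi\|_2^2$. Divide by $s$ and let $s\to0$. As $\varphi/s\to\partial_tw$ in $L^2$, we obtain $2\tau\|\partial_tw\|_2\leq\|g\|_2$. This proves the first estimate.

Hardy's inequality on each half-line $t<b(\theta)$ now gives
\[
\tau\|\kappa v\|_2\leq L^2\|v/z\|_2\leq2L^2\|\partial_tv\|_2\leq CL^2\|f\|_{p'} .
\]
Testing the equation for $v$ with $\kappa^2v$ and using $|D\kappa|\leq2\tau\kappa$, we find
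\[
\|D(\kappa v)\|_2^2\leq C\tau^2\|\kappa v\|_2^2+2\tau\|\kappa v\|_2\|\partial_tv\|_2+\|f\|_{p'}\|\kappa v\|_p .
\]
Since $\|\kappa v\|_p\leq C(\|D(\kappa v)\|_2+\|\kappa v\|_2)$, the second estimate follows.
\end{proof}

\subsection{Proof of Proposition \ref{key}(a)}
Define $v$ and $f$ by \eqref{dictionary} with $F=\Delta u$ and $Y=0$. Let $\chi=\min(1,\tau z/L^2)$ on $\U$ and $\chi=0$ elsewhere. If $\varphi\in C_c^\infty(M)$, then $\chi\varphi\in H^1_0(\U)$ is an admissible test function for $v$. Hence, on all of $M$,
\[
P_\tau(\chi v)=\chi f+\big(D\chi\cdot Dv+2\tau v\,\partial_t\chi\big)+\dv_M(vD\chi).
\]
This has the form \eqref{cyleq} with $|h|\leq CL^{-1}e(v)$, because $|D\chi|\leq2\tau/L$. The source $h$ lives in the layer $0<z<L^2/\tau$, where $\kappa\geq1/2$. By Lemma \ref{rellich} and Cauchy--Schwarz in $t$,
\[
\|h\|_2\leq CL\|f\|_{p'},\qquad\tau^{1/2}\|h\|_{2,1}\leq L\|h\|_2 .
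\]
So \eqref{free1} gives $\|\chi v\|_p\leq CL^2\|f\|_{p'}$. The function $(1-\chi)v$ lives in the same layer. The Sobolev inequality and Lemma \ref{rellich} give $\|(1-\chi)v\|_p\leq C\|\kappa e(v)\|_2\leq CL^2\|f\|_{p'}$. \qed

\medskip
The next lemma supplies star-shaped sets. From now on we write
\[
H(x)=x_n-\psi(x')
\]
for the height above the graph.

\begin{lemma}\label{geometry}
Let $\psi$ be $K$-Lipschitz and $\eta$-convex, let $H(x)=0$, and put $a=x+de_n$. If $0<d\leq R$ and $\eta\leq d/(4R)$, then $\{H>0\}\cap B(a,R)$ is star-shaped with respect to every point of $B(a,d/(2+2K))$.
\end{lemma}

\begin{proof}
For $y_0$ in the smaller ball we have $H(y_0)>d/2$. If $y\in B(a,R)$ and $H(y)>0$, then \eqref{etaconvex} gives
\[
H(sy_0+(1-s)y)\geq s\big(H(y_0)-2\eta R\big)+(1-s)H(y)>0,\qquad0\leq s\leq1. \qedhere
\]
\end{proof}

\section{Nearly Flat Boundaries}\label{flat}

In this section $U=\{H>0\}$, where $\psi$ is $\eta$-Lipschitz, $\eta\leq1$ and $\psi(0)=0$. The function $u\in H^1_0(U)$ has compact support, and $F=\Delta u\in L^{p'}(U)$. Both $u$ and $F$ are extended by zero.

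\subsection{Reflection}
The map $\Rf x=(x',2\psi(x')-x_n)$ is a bi-Lipschitz involution. It preserves Lebesgue measure, and $H\circ\Rf=-H$. Its differential satisfies
\[
(d\Rf)(d\Rf)^T=I+E,\qquad
E=\begin{pmatrix}0&2\nabla\psi\\2\nabla\psi^T&4|\nabla\psi|^2\end{pmatrix},\qquad|E|\leq C\eta .
\]
Put $u^*=u\circ\Rf$ and $\tilde u=u-u^*$. For $\varphi\in C_c^\infty(\R^n)$ a change of variables gives
\[
\int\nabla\tilde u\cdot\nabla\varphi=\int_U\nabla u\cdot\nabla(\varphi-\varphi\circ\Rf)+\int E\nabla u^*\cdot\nabla\varphi .
\]
The function $\varphi-\varphi\circ\Rf$ is Lipschitz and vanishes on $\partial U$, so it is an admissible test function for $u$. Therefore
\begin{equation}\label{reflected}
\Delta\tilde u=F-F\circ\Rf+\dv Y\quad\text{in }\R^n,\qquad Y=E\nabla u^* .
\end{equation}
The field $Y$ vanishes in $U$, and $|Y(\Rf x)|\leq C\eta|\nabla u(x)|$ for $x\in U$.

Let $\tilde v,\tilde f,h$ be the functions which \eqref{dictionary} associates with \eqref{reflected}, and let $v,f$ be those associated with $u,F$. Since $\tilde u=u$ in $U$, we have $\|v\|_p\leq\|\tilde v\|_p$.

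\subsection{Proof of Proposition \ref{key}(b)}
The point is that reflected points are farther from the pole, so the weight confines $Y$ to a thin layer.

Put $R=Ld$ and $U_0=U\cap B(a,R)$. The function $\psi$ is $2\eta$-convex and $2\eta\leq d/(4R)$. By Lemma \ref{geometry}, $U_0$ is star-shaped with respect to $B(a,d/4)$. Define $z$ and $\kappa$ for $U_0$ by \eqref{kappa}, with $4L$ in place of $L$. Since $u\in H^1_0(U_0)$, Lemma \ref{rellich} gives
\begin{equation}\label{gradbound}
\|\kappa\rho^{-\tau}\nabla u\|_{L^2(U_0)}\leq CL^2\|f\|_{p'} .
\end{equation}

In the cylinder $|x'|\leq R$ we have $|\psi|\leq d/8$. Along any ray from $a$ inside this cylinder we also have $|\partial_t[\psi(x')]|\leq\eta|x'|\leq d/8$ for almost every $t$. Since $\partial_tx_n=x_n-d$, it follows that $\partial_tH\leq H-3d/4$. In particular
\begin{equation}\label{transversal}
\partial_tH\leq-d/2\qquad\text{where }|x'|\leq R\text{ and }H\leq d/4 .
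\end{equation}

We claim that for $x\in U_0\setminus\{a\}$,
\begin{equation}\label{gain}
\log\frac{|\Rf x-a|}{|x-a|}\geq\frac c{L^2}\Big(\frac{H(x)}d+z(x)\Big).
\end{equation}
Indeed,
\[
|\Rf x-a|^2=\rho^2+4H(d-\psi)\geq\rho^2+2dH .
\]
We have $\rho\leq R$ and $H\leq3R$, and $\log(1+s)\geq s/4$ for $0\leq s\leq6$. So the left side of \eqref{gain} is at least $H/(4dL^2)$. If $H\leq d/4$, then \eqref{transversal} shows that $z\leq2H/d$, and the claim follows. If $H>d/4$, then Bernoulli's inequality gives
\[
\frac{|\Rf x-a|^2}{\rho^2}\geq1+\frac{(R/\rho)^2}{2L^2}\geq(R/\rho)^{1/L^2}\geq e^{z/L^2},
\]
and the claim follows again.

By \eqref{gain} we have $\|\tilde f\|_{p'}\leq2\|f\|_{p'}$. Put $\beta=1+\tau|H|/(dL^2)$, so that $\beta\circ\Rf=\beta$. Then \eqref{gain} also gives $\beta|\Rf x-a|^{-\tau}\leq C\kappa\rho^{-\tau}$ on $U_0$. Changing variables by $\Rf$ and using \eqref{gradbound}, we obtain
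\[
\|\beta h\|_2\leq C\|\beta\rho^{-\tau}Y\|_2\leq C\eta L^2\|f\|_{p'} .
\]
The field $Y$ is supported in $\{H\leq0,\ |x'|\leq R\}$. By \eqref{transversal}, each ray from $a$ meets this set in an interval on which $|H|$ grows at rate at least $d/2$. Hence $\int\beta^{-2}\,dt\leq2L^2/\tau$ over this interval, and
\[
\tau^{1/2}\|h\|_{2,1}\leq CL\|\beta h\|_2\leq C\eta L^3\|f\|_{p'} .
\]
Now \eqref{free1} yields $\|\tilde v\|_p\leq C(1+\eta L^3)\|f\|_{p'}$. \qed

\subsection{Proof of Proposition \ref{key}(c)}
Here $a=0$ and $\big||\Rf x|-|x|\big|\leq C\eta|x|$. Since $\eta\tau\leq c$, the weights $|\Rf x|^{-\tau}$ and $|x|^{-\tau}$ are comparable. Thus $\|\tilde f\|_{p'}\leq C\|f\|_{p'}$. Outside $U$ we have $\nabla u^*=-\nabla\tilde u$, so $\|h\|_2\leq C\eta\|e(\tilde v)\|_2$.

For $c$ small we can absorb $h$ in the second estimate of \eqref{free2}, which gives $\|e(\tilde v)\|_2\leq C\tau\|f\|_{p'}$. The first estimate of \eqref{free2} then gives $\|\tilde v\|_p\leq C(1+\eta\tau^2)\|f\|_{p'}$. \qed

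\section{Three Ball Inequalities}\label{three}

Let $u\not\equiv0$ solve \eqref{eq}. All balls below are contained in $B$. For $x\in\Gamma$ define
\[
m(x,r)=\|u\|_{L^2(B(x,r))},\qquad N(x,r)=\log_2\frac{m(x,2r)}{m(x,r)}\geq0 .
\]
The interior theorem of \cite{JK} implies that $u$ vanishes on no nonempty open subset of $\Omega$. So $m(x,r)>0$, and the doubling index $N$ is finite and continuous.

Let $\zeta$ be a real Lipschitz function with compact support in $B$, and suppose that $\|V\|_{L^{n/2}(\supp\zeta)}\leq c$. Testing \eqref{eq} with $\zeta^2u$ and using the Sobolev inequality gives the Caccioppoli inequality
\begin{equation}\label{cacc}
\|\zeta\nabla u\|_2+\|\zeta u\|_p\leq C\|u\nabla\zeta\|_2 .
\end{equation}

\begin{lemma}\label{threeball}
Let $x\in\Gamma$, $0<\eps\leq1/10$, $0<r_1<r_2\leq r_3/2$, $|a-x|\leq\eps r_1$ and $\tau\in\T$. Suppose that \eqref{carleman} holds on $\Omega$, with a constant $C_*\geq1$, for functions supported in $B(a,r_3)$. Suppose also that $C_*\|V\|_{L^{n/2}(B(x,r_3))}\leq c$. Then
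\[
m(x,r_2)\leq\frac{CC_*}{\eps^2}\,e^{5\eps\tau}\Big[\Big(\frac{r_2}{r_1}\Big)^{\tau+1}m(x,r_1)+\Big(\frac{r_2}{r_3}\Big)^{\tau+1}m(x,r_3)\Big].
\]
\end{lemma}

\begin{proof}
Choose a cutoff $\zeta(\rho)$ which equals $1$ for $(1-2\eps)r_1\leq\rho\leq(1-3\eps)r_3$ and makes its two transitions in the shells
\[
S_i=\{(1-3\eps)r_i\leq\rho\leq(1-2\eps)r_i\},\qquad i=1,3 .
\]
We can arrange that $|\nabla^k\zeta|\leq C(\eps r_i)^{-k}$ on $S_i$ for $k=1,2$. Since $S_i\subset\overline{B(x,(1-\eps)r_i)}$, H\"older's inequality and \eqref{cacc} give
\[
\|[\Delta,\zeta]u\|_{L^{p'}(S_i)}\leq Cr_i\|[\Delta,\zeta]u\|_{L^2(S_i)}\leq C\eps^{-2}r_i^{-1}m(x,r_i).
\]
Apply \eqref{carleman} to $\zeta u$. As $1/p'=1/p+2/n$, the term $\zeta Vu$ can be absorbed, and we get
\[
\|\rho^{-\tau}\zeta u\|_p\leq CC_*\eps^{-2}(1-3\eps)^{-\tau}\sum_{i=1,3}r_i^{-\tau-1}m(x,r_i).
\]
On $B(x,r_2)\setminus B(x,r_1)$ we have $\zeta=1$ and $\rho\leq(1+\eps)r_2$. Therefore
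\[
m(x,r_2)\leq m(x,r_1)+Cr_2^{\tau+1}(1+\eps)^\tau\|\rho^{-\tau}\zeta u\|_p .
\]
It remains to note that $(1+\eps)/(1-3\eps)\leq e^{5\eps}$.
\end{proof}

\begin{lemma}\label{step}
Let $x\in\Gamma$, $0<\eps\leq1/20$ and $a=x+\frac12\eps re_n$. Suppose that the hypotheses of Lemma \ref{threeball} hold with $(r_1,r_2,r_3)=(r/2,r,2r)$ for all $\tau\in\T$, with the same $C_*$. Then
\[
N(x,r/2)\leq(1+25\eps)N(x,r)+C\log(C_*/\eps).
\]
\end{lemma}

\begin{proof}
Put $\eps'=5\eps/\log2$ and $\lambda=\tau+1$. For some $J$ with $0\leq J\leq C\log(C_*/\eps)$, Lemma \ref{threeball} gives
\[
m(x,r)\leq2^{J-1+\eps'\lambda}\big[2^\lambda m(x,r/2)+2^{N(x,r)-\lambda}m(x,r)\big].
\]
Take the smallest $\lambda\in\T+1$ with $(1-\eps')\lambda\geq N(x,r)+J$. The last term then contributes at most $m(x,r)/2$, and so $N(x,r/2)\leq J+(1+\eps')\lambda$. The lemma follows because $\lambda\leq(N(x,r)+J)/(1-\eps')+n$ and $(1+\eps')/(1-\eps')\leq1+25\eps$.
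\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf1}

Write $m(r)=m(0,r)$ and put
\[
N_j=N(0,2^{-j}),\qquad\eta_j=\omega(2^{1-j}),\qquad\eps_j=4\eta_j^{1/3}+j^{-2}.
\]
By \eqref{dini}, $\sum_j\eps_j<\infty$. The sequence $\eta_j^{1/3}$ is nonincreasing and summable, so
\begin{equation}\label{etasmall}
\eta_j=o(j^{-3}).
\end{equation}
On the disc $|x'|\leq2^{1-j}$ the function $\psi$ is $\eta_j$-Lipschitz. Composing it with the nearest point projection onto this disc extends it to $\R^{n-1}$ with the same constant. Thus Proposition \ref{key}(b) and (c) are available, with $\eta=\eta_j$, for functions supported above this disc.

\subsection{Growth of the Doubling Index}
Let $j$ be large and $r=2^{-j}$. We use Proposition \ref{key}(b) with $d=\eps_jr/2$ and $L=4/\eps_j$, so that $Ld=2r$. We have $\eta_jL^3\leq1$. Also $L\geq80$ for large $j$, and hence $\eta_j\leq1/(8L)$. So \eqref{carleman} holds with $C_*$ depending only on $n$.

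Since $\|V\|_{L^{n/2}(B(0,2r))}\to0$ as $j\to\infty$, Lemma \ref{step} applies for all large $j$. As $\eps_j\geq j^{-2}$, it gives
\[
N_{j+1}\leq(1+25\eps_j)N_j+C\log j .
\]
The product $\prod_j(1+25\eps_j)$ converges. Therefore
\begin{equation}\label{growth}
N_j=O(j\log j).
\end{equation}

\subsection{Passing to a Fixed Weight}
Consider Lemma \ref{threeball} with $x=a=0$, $\eps=1/10$ and $r_3=2^{1-j}$, where $j$ is large. By Proposition \ref{key}(c) it applies to every $\tau\in\T$ with $\eta_j\tau^2\leq c$. For such $\tau$, and $0<r_1<r_2\leq2^{-j}$, it reads
\begin{equation}\label{fixed}
m(r_2)\leq C_1e^{\tau/2}\Big[\Big(\frac{r_2}{r_1}\Big)^{\tau+1}m(r_1)+\big(2^{j-1}r_2\big)^{\tau+1}m(2^{1-j})\Big],
\end{equation}
where $C_1$ depends only on $n$.

Since $e^{1/2}<2$, there is $\tau_j\in\T$ with $\tau_j\leq C(N_j+1)$ and
\[
C_1e^{\tau_j/2}\,2^{-\tau_j-1}\,2^{N_j}\leq\tfrac12 .
\]
By \eqref{etasmall} and \eqref{growth}, $\eta_j(\tau_j+1)^2\to0$. We may therefore fix one $j$ for which \eqref{fixed} holds both for $\tau=\tau_j$ and for $\tau=\tau_j+1$. From here on constants may depend on $j$ and $u$.

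First take $\tau=\tau_j$ and $r_2=2^{-j}$. The last term of \eqref{fixed} is absorbed, and we obtain
\[
m(r)\geq c\,r^{\tau_j+1},\qquad0<r<2^{-j}.
\]
Next take $\tau=\tau_j+1$ and $(r_1,r_2)=(r,2r)$. This gives $m(2r)\leq Cm(r)+Cr^{\tau_j+2}$. By the lower bound just proved, the last term is at most $m(r)$ when $r$ is small. Hence $m(2r)\leq(C+1)m(r)$ for all small $r$. \qed

\section{Proof of Theorem \ref{second}}\label{pf2}

Without a modulus of continuity the errors in Lemma \ref{step} need not be summable. We show instead that the doubling index stays bounded along a sequence of scales at almost every point. The scheme is that of Tolsa \cite{Tol}, and Lemma \ref{drop} is a version of the hyperplane lemma of Logunov \cite{Log} in the boundary form of \cite{LMNN}. Proposition \ref{key}(a) takes the place of the monotonicity formula. Constants in this section may depend on $n$ and $K$.

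\subsection{Drop of the Doubling Index}
Fix integers $J_0$ and $J$ with
\begin{equation}\label{choiceJ}
2^{J_0}>(3+\sqrt n)(1+K),\qquad J-J_0\geq44+48\log_2(2+2K).
\end{equation}
Put $\delta=2^{-J}$ and $\varrho=\delta^{n-1}$. Choose $\eps\leq1/20$ so small that $(1+25\eps)^J\leq1+\varrho/4$, and let $\eta=\eps/16$. All these numbers depend only on $n$ and $K$.

By Lemma \ref{geometry} and Proposition \ref{key}(a), the Carleman estimate needed in Lemma \ref{step} holds with $C_*=C(1+K)^2\eps^{-2}$. The norm $\|V\|_{L^{n/2}(B(x,r))}$ tends to zero with $r$, uniformly in $x$. So for $x$ in a compact part of $\Gamma$ and all sufficiently small $r$, iterating Lemma \ref{step} gives
\begin{equation}\label{almost}
N(x,2^{-i}r)\leq(1+\varrho/4)N(x,r)+C_0,\qquad0\leq i\leq J .
\end{equation}

We can cover $\Gamma$ by the parts of the graph lying above countably many small cubes $Q_0\subset\R^{n-1}$, on each of which \eqref{almost} holds for all $r$ up to the side length. We take the cubes so small that $V$ can be absorbed in the estimates below. Fix one such $Q_0$. For a cube $Q\subset Q_0$ of side $r$ define
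\[
N(Q)=\sup\{N(x,r)\mid x\in\Gamma,\ x'\in Q\}<\infty .
\]
Divide $Q$ into $1/\varrho$ cubes of side $\delta r$, which we call its children.

\begin{lemma}\label{drop}
There is $N_*=N_*(n,K)$ such that if $N(Q)\geq N_*$, then some child $q$ of $Q$ has $N(q)\leq N(Q)/2$.
\end{lemma}

\begin{proof}
Rescale so that $Q$ has side $1$. This preserves the $L^{n/2}$ norm of the potential. Write $N=N(Q)$ and assume that $N\geq8C_0+n$. Suppose that above every child $q$ there is $x_q\in\Gamma$ with $N(x_q,\delta)>N/2$. Let $x_0\in\Gamma$ lie above the center of $Q$. By \eqref{almost},
\[
N(x_q,2^{-i})\geq N/4,\qquad N(x_0,2^{-i})\leq2N,\qquad0\leq i\leq J .
\]
With $m_0=m(x_0,2)$ and $s=1/16$, the second inequality gives
\begin{equation}\label{lower}
m(x_0,s)\geq2^{-10N}m_0 .
\end{equation}

Consider the strip
\[
S=\{y\in\Omega\cap B(x_0,1/2)\mid\dist(y,\Gamma)<3\delta\}.
\]
If $y\in S$ lies above the child $q$, then $|y-x_q|<2^{J_0}\delta\leq1/2$ by \eqref{choiceJ}. For such $q$ we have $B(x_q,1)\subset B(x_0,2)$, and so $m(x_q,2^{J_0}\delta)\leq2^{-(J-J_0)N/4}m_0$. There are $1/\varrho$ children, so
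\begin{equation}\label{strip}
\|u\|_{L^2(S)}\leq C\,2^{-(J-J_0)N/4}m_0 .
\end{equation}

We propagate this smallness using the exterior pole $a=x_0-se_n$. On $\Omega$ we have $\rho\geq s/(1+K)$. Let $\zeta$ be a cutoff equal to $1$ on $B(a,4s)$ and supported in $B(a,5s)$. Let $\chi$ be smooth, with $\chi=0$ where $\dist(\cdot,\R^n\setminus\Omega)\leq\delta$, $\chi=1$ where this distance is at least $2\delta$, and $|\nabla^k\chi|\leq C\delta^{-k}$ for $k=1,2$.

The function $\zeta\chi u$ has compact support in $\Omega$. Apply \eqref{free1} to it with $h=0$, absorb $V$, and estimate the commutator by \eqref{cacc}. This gives
\[
\|\rho^{-\tau}\zeta\chi u\|_p\leq C\Big(\frac{1+K}s\Big)^\tau\|u\|_{L^2(S)}+C(4s)^{-\tau}m_0,\qquad\tau\in\T .
\]
On $\Omega\cap B(x_0,s)$ we have $\rho\leq2s$, and $\zeta\chi=1$ there outside $S$. Hence
\[
m(x_0,s)\leq C(2+2K)^\tau\|u\|_{L^2(S)}+C2^{-\tau}m_0 .
\]
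Choose $\tau\in\T\cap[11N,12N]$. By \eqref{choiceJ} and \eqref{strip}, the right side is at most $C2^{-11N}m_0$. This contradicts \eqref{lower} when $N$ is large.
\end{proof}

\begin{prop}\label{liminf}
For almost every $x\in\Gamma$ we have $\liminf_{r\to0}N(x,r)<\infty$.
\end{prop}

\begin{proof}
By \eqref{almost}, every child of $Q$ has $N(q)\leq(1+\varrho/4)N(Q)+C_0$. If $N(Q)\geq N_*$, then Lemma \ref{drop} shows that the mean of $N(q)$ over the children is at most
\[
(1-\varrho)\big((1+\varrho/4)N(Q)+C_0\big)+\tfrac12\varrho N(Q)\leq(1-\varrho/4)N(Q)+C_0 .
\]
If $N(Q)<N_*$, the mean is at most $2N_*+C_0$. In both cases it is at most $(1-\varrho/4)N(Q)+C$.

Let $Q_k(x')$ be the cube of the $k$-th generation which contains $x'\in Q_0$. By induction, the integrals $\int_{Q_0}N(Q_k(x'))\,dx'$ are bounded in $k$. Fatou's lemma gives $\liminf_kN(Q_k(x'))<\infty$ for almost every $x'$.
\end{proof}

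\subsection{The Normal Derivative}
Let $\sigma$ denote surface measure. The normal derivative is defined by the following identity for the extension of $u$ by zero:
\[
\Delta u=Vu-(\partial_\nu u)\,\sigma|_\Gamma\qquad\text{in }B .
\]
We use the Rellich--Ne\v cas estimate (see \cite[Theorem 4.24]{McL}). It says that if $G$ is a bounded Lipschitz domain, $w\in H^1_0(G)$ and $\Delta w\in L^2(G)$, then
\begin{equation}\label{necas}
\|\partial_\nu w\|_{L^2(\partial G)}\leq C\|\Delta w\|_{L^2(G)} ,
\end{equation}
where $C$ depends only on the diameter and the Lipschitz character of $G$.

\begin{lemma}\label{normal}
We have $\partial_\nu u\in L^1_{\rm loc}(\Gamma)$. There is $c_1=c_1(K)>0$ such that for $x\in\Gamma$, small $r$, and Borel sets $E\subset\Gamma\cap B(x,c_1r)$,
\[
\int_E|\partial_\nu u|\,d\sigma\leq Cr^{\frac n2-2}m(x,r)\Big[\Big(\frac{\sigma(E)}{r^{n-1}}\Big)^{1/2}+\|V\|_{L^{n/2}(B(x,r))}\Big].
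\]
\end{lemma}

\begin{proof}
Rescale to $r=1$. Put $c_2=1/(4+4K)$ and
\[
G=\{y\mid|y'-x'|<c_2,\ 0<H(y)<c_2\}\subset B(x,1/2).
\]
Take $c_1=c_2/(4+4K)$, and a cutoff $\zeta$ equal to $1$ on $B(x,c_1)$ and supported in $B(x,2c_1)$. Then $\zeta u\in H^1_0(G)$. Write $\zeta u=w_1+w_2$, where $w_i\in H^1_0(G)$ solve $\Delta w_1=\zeta Vu$ and $\Delta w_2=[\Delta,\zeta]u$. By \eqref{cacc} and \eqref{necas}, $\|\partial_\nu w_2\|_{L^2}\leq Cm(x,1)$.

For $w\in H^1_0(G)$ with $\Delta w\in L^2$, test $\partial_\nu w$ against the harmonic extension of a Lipschitz function on $\partial G$. The maximum principle gives $\|\partial_\nu w\|_{L^1}\leq\|\Delta w\|_{L^1}$. By approximation, $\partial_\nu w\in L^1$ with the same bound whenever $\Delta w\in L^{p'}$. Thus, by \eqref{cacc},
\[
\|\partial_\nu w_1\|_{L^1}\leq\|\zeta Vu\|_{L^1}\leq C\|V\|_{L^{n/2}(B(x,1))}\,m(x,1).
\]
Cauchy--Schwarz for $\partial_\nu w_2$ on $E$ completes the proof.
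\end{proof}

\subsection{Conclusion}
The last step is a compactness version of an argument of \cite{AE}. Suppose that $Z=\{x\in\Gamma\mid\partial_\nu u(x)=0\}$ has positive measure. By Proposition \ref{liminf}, there are a density point $x$ of $Z$ and radii $r_k\to0$ for which $N(x,r_k)$ is bounded. Set
\[
u_k(y)=\frac{r_k^{n/2}\,u(x+r_ky)}{m(x,r_k)} .
\]
These functions have norm $1$ in $L^2(B(0,1))$ and are bounded in $L^2(B(0,2))$. By \eqref{cacc} they are bounded in $H^1_{\rm loc}(B(0,2))$. A subsequence converges in $L^2_{\rm loc}(B(0,2))$ to a function $w$ with $\|w\|_{L^2(B(0,1))}=1$.

Let $V_k,\Gamma_k,Z_k$ be the rescaled potential, boundary and zero set. Then
\[
\Delta u_k=V_ku_k-(\partial_\nu u_k)\,\sigma|_{\Gamma_k},
\]
and
\[
\|V_k\|_{L^{n/2}(B(0,2))}\to0,\qquad\sigma\big(B(0,2)\cap\Gamma_k\setminus Z_k\big)\to0 .
\]
The part of $\Gamma_k$ in a compact subset of $B(0,2)$ is covered by a bounded number of balls $B(y,c_1r)$, with $y\in\Gamma_k$, $r$ fixed and $B(y,r)\subset B(0,2)$. On each of them apply Lemma \ref{normal} with $E=B(y,c_1r)\cap\Gamma_k\setminus Z_k$. It shows that the boundary term tends to zero in total variation on compact sets. Also $V_ku_k\to0$ in $L^1_{\rm loc}$.

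Hence $w$ is harmonic in $B(0,2)$. But every $u_k$ vanishes in the cone $\{y_n<-K|y'|\}\cap B(0,2)$, and so does $w$. Therefore $w\equiv0$, which contradicts $\|w\|_{L^2(B(0,1))}=1$. \qed

\end{document}
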